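\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boN}{\mathcal{N}}
\DeclareMathOperator{\real}{Re}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\title{Berry--Esseen theorem and local limit theorem in Young towers:
the optimal tail conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local limit theorem, with Gaussian or stable limit, which holds
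in every Young tower once the orbits that do not meet the basis are
discarded. It follows that tails $o(n^{-3/2})$ suffice for the usual
Gaussian local limit theorem. We also show that tails $O(n^{-3/2})$,
together with moment conditions on the observable, give the speed
$O(1/\sqrt n)$ in the central limit theorem. Neither tail condition can be
weakened. For Pomeau--Manneville maps and Lipschitz observables vanishing at
the neutral point, the critical parameter for both theorems is $2/3$.
\end{abstract}

\section{Results}

\subsection{Introduction}

Suppose that the Birkhoff sums $S_nf=\sum_{k<n}f\circ T^k$ of a probability
preserving map converge in distribution after normalization. Two finer
questions then arise: how fast is the convergence, and does it persist on
intervals of bounded length? When the transfer operator has a spectral gap,
both are answered by perturbing its leading eigenvalue
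(\cite{RE,GH,AD}). For Gibbs--Markov maps, Gou\"ezel \cite{G10} has even shown
that Ibragimov's necessary and sufficient conditions for a given speed
(\cite[Theorem 3.4.1]{IL}) are the same as for independent variables.

Without a spectral gap, the reference result is \cite{G05}. There, the local
limit theorem is proved, and Ibragimov's conditions are shown to be
sufficient, in Young towers whose return time $\phi$ satisfies
$m(\phi>n)=O(n^{-\beta})$ with $\beta>2$. Local limit theorems were later
obtained for suspensions in \cite{DN,AT}; see \cite{Bor} for compound renewal
processes. Recently, Melbourne, P\`ene and Terhesiu \cite{MPT} have treated
stable and nonstandard Gaussian limits. Their proof goes through local
estimates for the pair formed by the induced observable and the return time.
They take this pair to be regularly varying and nondegenerate, and use test
functions supported away from the neutral points. Concerning the speed,
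the bound $O(n^{-\delta/2})$ for regenerative processes is proved in
\cite{Bol,GP} for regeneration times with a moment of order $2+\delta$, and
nonuniform bounds for towers with small enough tails are given in \cite{Jir}.
We know of no Berry--Esseen bound of order $1/\sqrt n$ for towers whose return
time has infinite variance.

In this article we find the exact tail conditions for both theorems. The
local limit theorem has a single obstruction, namely the orbits which stay
outside the basis up to time $n$. Once they are removed, it holds with no
assumption on $\phi$. For the speed $O(n^{-\delta/2})$, the right tail
exponent is $1+\delta/2$, and we show that Ibragimov's conditions are
necessary as well as sufficient. The necessity is not contained in
\cite{G05}, even for $\beta>2$. We only consider real valued observables and
discrete time, whereas \cite{MPT} also covers vector valued observables and
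flows.

As in \cite{G05}, we perturb the first return transfer operators of Sarig
\cite{Sar}, and we cut orbits at their first and last visits to the basis.
However, we use no Wiener lemma. We differentiate the renewal equation, a
classical way to gain a factor $n$ (see e.g.\ \cite{CNW}), and integrate on
the circle of radius $e^{-1/n}$. The derivative need not stay bounded on
H\"older functions. We get around this with a norm depending on $n$, in the
spirit of \cite{KL}. For the speed, we compare the perturbed renewal series
with the unperturbed one evaluated at a shifted point, so that no rate in the
renewal theorem is needed.

\subsection{Results in Young towers}

We use the Young towers of \cite{You}, with the conventions of \cite{G05}.
Thus $T$ preserves a probability measure $m$ on $X$, and $X$ has a finite or
countable generating partition into sets $B_{i,j}$ of positive measure, with
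$i\in I$ and $0\le j<\phi_i$. The map $T$ sends $B_{i,j}$ isomorphically onto
$B_{i,j+1}$ if $j<\phi_i-1$, and onto the basis $B=\bigcup_i B_i$ if
$j=\phi_i-1$, where $B_i=B_{i,0}$. Put $\phi=\phi_i$ on $B_i$, $F=T^\phi$ and
$d=\gcd(\phi_i)$. For $x,y\in B$, let $s(x,y)$ be the first $n\ge0$ such that
$F^nx$ and $F^ny$ lie in different sets $B_i$. The inverse jacobian $g$ of $F$
is required to satisfy $|\log g(x)-\log g(y)|\le C\tau_0^{s(x,y)}$ on every
$B_i$, for some $\tau_0<1$.

Set $s(T^jx,T^jy)=s(x,y)$ for $x,y\in B_i$ and $j<\phi_i$, and $s=0$ for
points in different sets $B_{i,j}$. For $\tau<1$, $C_\tau(X)$ is the space of
functions with $|f(x)-f(y)|\le C\tau^{s(x,y)}$, with its usual norm
$\norm{\cdot}_\tau$. A real function $f$ is \emph{periodic} if
$f=c+\Gamma-\Gamma\circ T+c'q$ almost everywhere, with $c\in\R$, $c'>0$,
$\Gamma$ measurable and $q$ integer valued. Otherwise it is \emph{aperiodic}.

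Let $r(x)=\min\{j\ge0 : T^jx\in B\}$ and $w_n=m\{x\in B:\phi(x)>n\}$. Then
\begin{equation}\label{eq:r}
m(r=n)=w_n,\qquad \sum_{n\ge0}w_n=1,\qquad
nw_{2n}\le m(r>n)=\sum_{j>n}w_j .
\end{equation}
We write $\mu=m_{|B}/m(B)$, and $E$ for the integral with respect to $\mu$.

Take a real $f\in C_\tau(X)$ with $\int f\dd m=0$, and let $f_B=S_\phi f$ be
the induced function on $B$. We consider two situations.
\begin{itemize}
\item[(G)] $f_B\in L^2$. We then put $p=2$, $a_n=\sqrt n$ and
\[
\sigma^2=m(B)\Bigl(E(f_B^2)+2\sum_{k\ge1}E(f_B\cdot f_B\circ F^k)\Bigr).
\]
The limit law is $\boN(0,\sigma^2)$. If $f$ is not a coboundary, in particular
if it is aperiodic, then $\sigma>0$ (Lemma \ref{lem:eig}).
\item[(S)] $f_B\notin L^2$ and, for independent copies $Z_j$ of $f_B$ and some
$a_n>0$, the sums $a_n^{-1}\sum_{j\le m(B)n}Z_j$ converge to a nondegenerate
stable law of index $p\in(1,2]$.
\end{itemize}
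In both cases, $e^{-\psi}$ denotes the characteristic function of the limit
law, and $\varrho$ its density.

\begin{thm}[local limit theorem]\label{thm:llt}
Let $X$ be any Young tower. Let $f\in C_\tau(X)$ be aperiodic, of zero
integral, and satisfy {\rm(G)} or {\rm(S)}. Let $J$ be a bounded interval,
$u\in C_\tau(X)$, $v:X\to\R$ measurable, and
\[
A_n(y)=\{x\in X : S_nf(x)\in J+y+u(x)+v(T^nx)\}.
\]
Let $G\in C_\tau(X)$ and $H\in L^\infty(X)$ be nonnegative, with $H=1$ if
$d>1$. Then
\[
\sup_{y\in\R}\left|a_n\int_{A_n(y)\cap\{r\le n\}}G\cdot H\circ T^n\dd m
-|J|\,\varrho\Bigl(\frac y{a_n}\Bigr)\int G\dd m\int H\dd m\right|\to0 .
\]
In particular, for a real sequence $y_n$, the usual local limit theorem
\begin{equation}\label{eq:usual}
a_n\,m(A_n(y_n))-|J|\,\varrho(y_n/a_n)\to0
\end{equation}
holds if and only if $m(A_n(y_n)\cap\{r>n\})=o(1/a_n)$.
\end{thm}

By \eqref{eq:r}, in case (G), \eqref{eq:usual} holds for all $y_n$ as soon as
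$w_n=o(n^{-3/2})$. Since $w_n=O(n^{-\beta})$ with $\beta>2$ implies (G), this
contains \cite[Theorem 1.2]{G05}. If the initial density $G$ is supported in
$B$, the restriction $r\le n$ is vacuous.

For the speed, define in case (G)
\[
\Delta_n=\sup_{y\in\R}\bigl|m\{S_nf\le y\sqrt n\}-P(\boN(0,\sigma^2)\le y)\bigr| .
\]
Incomplete excursions are controlled by
$f_i^*=\sup_{x\in B_i}\max_{j\le\phi_i}|S_jf(x)|$. Note that
$f_i^*\le\norm f_\infty\phi_i$.

\begin{thm}[speed in the central limit theorem]\label{thm:be}
Let $0<\delta\le1$. Let $f\in C_\tau(X)$ have zero integral, with
$f_B\in L^2$ and $\sigma>0$. Assume that
\begin{gather}
w_n=O(n^{-1-\delta/2}),\tag{H1}\\
\sum_{i\in I}m(B_i)\,\phi_i\min(1,f_i^*/z)=O(z^{-\delta})
\quad\text{as }z\to\infty.\tag{H2}
\end{gather}
Then $\Delta_n=O(n^{-\delta/2})$ if and only if, as $z\to\infty$,
\begin{equation}\label{eq:ibr}
E\bigl(f_B^21_{|f_B|>z}\bigr)=O(z^{-\delta})
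\quad\text{and, if $\delta=1$,}\quad
E\bigl(f_B^31_{|f_B|\le z}\bigr)=O(1).
\end{equation}
\end{thm}

As $\min(1,x)\le x^\delta$, both (H1) and (H2) hold for every $f$ when
$\phi\in L^{1+\delta}$. So the theorem contains \cite[Theorem 1.3]{G05} and
gives its converse. By H\"older's inequality, (H1), (H2) and \eqref{eq:ibr}
all hold when $\phi\in L^{1+\delta/2}$ and
$\sum m(B_i)(f_i^*)^{2+\delta}<\infty$. For instance, $\phi\in L^{3/2}$ and
$f^*\in L^3$ give the speed $O(1/\sqrt n)$. We do not claim that (H2) is
necessary. The tail conditions, on the other hand, are optimal in each tower.

\begin{cor}\label{cor:sharp}
Let $f\in C_\tau(X)$ have zero integral and vanish outside $B$.
\begin{enumerate}
\item If $f$ is aperiodic, then \eqref{eq:usual} with $u=v=0$ holds for all $J$
and $y_n$ if and only if $w_n=o(n^{-3/2})$.
\item If $\sigma>0$ and $0<\delta\le1$, then $\Delta_n=O(n^{-\delta/2})$ if and
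only if $w_n=O(n^{-1-\delta/2})$.
\end{enumerate}
\end{cor}
\begin{proof}
Here $f_B$ and $f_i^*$ are bounded, so (G), (H2) and \eqref{eq:ibr} hold.
Moreover $S_nf=0$ on $\{r>n\}$. The first assertion follows from Theorem
\ref{thm:llt} and \eqref{eq:r}, taking $y_n=0\in J$ for the necessity. The law
of $S_nf$ has an atom of mass at least $m(r>n)$, whence
$2\Delta_n\ge nw_{2n}$. With Theorem \ref{thm:be}, this gives the second
assertion.
\end{proof}

\begin{rmq}
Such aperiodic functions exist as soon as $I$ has four elements, say
$1,2,3,4$. Let $f=c_i$ on $B_i$, with $c_1=0$, $c_2=1$, $c_3=\sqrt2$, with
$c_4$ chosen so that $\int f\dd m=0$, and $f=0$ elsewhere. If $f$ were
periodic, we would have $\xi\circ F=z^\phi e^{itf_B}\xi$ for some $t\ne0$,
$|z|=1$ and measurable $\xi:B\to S^1$. Then $\xi\circ F^j/\xi$ is constant on
each cylinder of length $j$. By martingale convergence $\xi$ is nearly
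constant on most of some cylinder, and bounded distortion shows that $\xi$ is
constant. Hence $z^{\phi_i}e^{itc_i}=1$ for all $i$, and
$e^{it\phi_1}=e^{it\phi_1\sqrt2}=1$, which is impossible.
\end{rmq}

\subsection{Applications}

The theorems pass to the nonuniformly expanding maps described in
\cite[Section 1.3]{G05}. Such a map is a factor of a tower with countable
fibers, and H\"older functions lift to $C_\tau(X)$ for some $\tau<1$. By
\cite[Theorem 1.4]{G05}, a function is aperiodic, or a coboundary, if and only
if its lift is.

We give the details for the map of \cite{LSV}, defined by
$Tx=x(1+2^\alpha x^\alpha)$ on $[0,1/2]$ and $Tx=2x-1$ on $(1/2,1]$, with its
absolutely continuous invariant probability measure $m$. The range treated in
\cite{G05} is $\alpha<1/2$. We allow all $0<\alpha<1$. Below,
\eqref{eq:usual} is understood with $u=v=0$.

\begin{thm}\label{thm:lsv}
Let $f$ be a H\"older function on $[0,1]$, of zero integral, which is not a
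coboundary.
\begin{enumerate}
\item Assume that $|f(x)|\le Cx^\gamma$, with $\gamma\ge0$ and
$\gamma>\alpha-1/2$. Then $\Delta_n=O(n^{-\delta/2})$, where
\[
\delta=\begin{cases}
\min\bigl(1,\frac2\alpha-2\bigr)&\text{if }\gamma>\alpha-1/3,\\[2pt]
\min\bigl(\frac1{\alpha-\gamma}-2,\frac2\alpha-2\bigr)&\text{if }\gamma<\alpha-1/3.
\end{cases}
\]
If $\gamma>\alpha>2/3$, then $\Delta_n$ is exactly of order $n^{1-1/\alpha}$.
\item Assume in addition that $f$ is aperiodic. If $\alpha<2/3$, then
\eqref{eq:usual} holds for all $y_n$. If $\gamma>\alpha\ge2/3$, it holds when
$|y_n|\to\infty$, and fails for $y_n=0$ and some $J$.
\item If $f$ is aperiodic and $f(0)\ne0$, then \eqref{eq:usual} holds for every
$\alpha\in(0,1)$ and $y_n=O(a_n)$. Here $a_n$ is $\sqrt n$, $\sqrt{n\log n}$ or
$n^\alpha$ according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $B=(1/2,1]$ and $B_n=\{\phi=n\}$. Let $x_n$ be the $n$-th preimage of $1$
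under the left branch. It is standard (\cite{LSV,G04}) that
$x_n\sim cn^{-1/\alpha}$ and $m(B_n)\sim c'n^{-1-1/\alpha}$. We have
$T^jB_n=(x_{n-j+1},x_{n-j}]$ for $1\le j\le n$. The set $\{r>n\}$ corresponds to
$(0,x_{n+1}]$, and its measure is of order $n^{1-1/\alpha}$.

For the upper bound on $\Delta_n$, we may decrease $\gamma$ without changing
$\delta$, so that $\gamma<\alpha$. Then $f_n^*\le Cn^\theta$ with
$\theta=1-\gamma/\alpha$, and $m(|f_B|>z)=O(z^{-1/(\alpha-\gamma)})$. This gives
(G) and \eqref{eq:ibr}, while (H1) holds because $\delta\le2/\alpha-2$.

The sum in (H2) is at most $C\sum n^{-1/\alpha}\min(1,n^\theta/z)$. Put
$\chi=(1/\alpha-1)/\theta$. This sum is $O(z^{-\min(1,\chi)})$, with an extra
factor $\log z$ if $\chi=1$. If $\theta<1/2$, then
$\chi>2/\alpha-2\ge\delta$. If $\theta\ge1/2$, then
$\chi=\frac1{\alpha-\gamma}-\frac1\theta\ge\frac1{\alpha-\gamma}-2\ge\delta$,
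and the last inequality is strict when $\delta=1$. Thus (H2) holds and Theorem
\ref{thm:be} applies.

If $\gamma>\alpha$, then $|S_nf|\le C_0:=C\sum_kx_k^\gamma<\infty$ on
$\{r>n\}$. Hence $2\Delta_n\ge m(r>n)-O(n^{-1/2})$, which gives the lower
bound. The second assertion follows from Theorem \ref{thm:llt}, with
$J=[-C_0,C_0]$ for the failure.

If $f(0)\ne0$, then $f_B=nf(0)+o(n)$ uniformly on $B_n$, so (G) or (S) holds
with the stated $a_n$. Moreover $S_nf=nf(0)+o(n)$ uniformly on $\{r>n\}$.
Therefore $A_n(y_n)\cap\{r>n\}$ is empty for large $n$.
\end{proof}

Section \ref{sec:prelim} introduces the first return operators and estimates
their resolvent. Section \ref{sec:key} derives the estimates on the renewal
operators. Theorems \ref{thm:llt} and \ref{thm:be} are proved in Sections
\ref{sec:llt} and \ref{sec:be}. No reduction to the mixing case is needed.

\section{Preliminary estimates}\label{sec:prelim}

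Throughout, $f\in C_\tau(X)$ has zero integral and $h=f_B$. Thus $Eh=0$ and
$E\phi=1/m(B)$. We may assume that $\tau\ge\tau_0$. The parameter $t$ ranges
over a bounded interval $[-K,K]$. The constants $C,c>0$ may depend on $K$ and
on the functions fixed in the statements.

\subsection{First return transfer operators}

Fix $\eta\in(0,1]$ and put $\nu=\tau^\eta$. We will take $\eta=1$ for Theorem
\ref{thm:llt} and $\eta=\delta/4$ for Theorem \ref{thm:be}. For a complex
function $\xi$ on $B$, let $D\xi=\sup|\xi(x)-\xi(y)|/\nu^{s(x,y)}$. Let $\boH$
be the Banach space with norm $\norm\xi=\norm\xi_\infty+D\xi$. The same norm,
computed on $B_i$ only, is written $\norm\xi_{(i)}$.

The transfer operator of $F$ is $L\xi(x)=\sum_ig(x_i)\xi(x_i)$, where $x_i$ is
the preimage of $x$ in $B_i$. It satisfies $L1=1$, and $\norm{L^k-\Pi}$ tends to
$0$ exponentially fast, where $\Pi\xi=E\xi$ (\cite{AD}). Bounded distortion gives
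$g\le C\mu(B_i)$ on $B_i$, and
\begin{equation}\label{eq:L}
\norm{L\xi}_\infty\le C\sum_i\mu(B_i)\sup_{B_i}|\xi|,\qquad
\norm{L\xi}\le C\sum_i\mu(B_i)\norm\xi_{(i)} .
\end{equation}
If $S$ is a sum of $j$ functions $f\circ T^k$ with $k<\phi_i$, then
$|S(x)-S(y)|\le Cj\tau^{s(x,y)}$ on $B_i$. Using $|e^{ia}-1|\le2|a|^\eta$ for
the last inequality, we get
\begin{equation}\label{eq:S}
\norm S_{(i)}\le Cj,\qquad \norm{e^{itS}-1}_{(i)}\le C|t|j,\qquad
\norm{e^{itS}}_{(i)}\le C(1+|t|j)^\eta .
\end{equation}
For $|z|\le1$, let $R(z,t)\xi=L(z^\phi e^{ith}\xi)$. This operator depends on
$z$ only through $z^d$.

\begin{lem}\label{lem:R}
The operator $R=R(z,t)$ on $\boH$ depends continuously on $(z,t)$, and
\begin{gather}
\norm{R(z,t)-R(z',0)}\le C(|z-z'|+|t|),\label{eq:lip}\\
\norm{R^j\xi}_\infty\le\norm\xi_\infty,\qquad
D(R^j\xi)\le\nu^jD\xi+C\norm\xi_\infty.\label{eq:DF}
\end{gather}
Moreover, $I-R(z,t)$ is invertible in each of the following cases: $|z|<1$;
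$t=0$ and $z^d\ne1$; $t\ne0$ and $f$ is aperiodic.
\end{lem}
\begin{proof}
The arguments are those of \cite{AD} and \cite[Sections 4.1 and 5.1]{G05}. We
check that $E\phi<\infty$ is enough. The contribution of $B_i$ to $R$ is
continuous in $(z,t)$, with norm at most $C\mu(B_i)\phi_i$. This gives the
continuity. Inequality \eqref{eq:lip} follows from \eqref{eq:L} and
\eqref{eq:S}. Since $\sum_ig(x_i)=1$, we have
\[
|R\xi(x)-R\xi(y)|\le\nu^{s(x,y)+1}D\xi
+\norm\xi_\infty\sum_i\bigl|(ge^{ith})(x_i)-(ge^{ith})(y_i)\bigr| .
\]
The last sum is at most $C\nu^{s(x,y)}E\phi$, and \eqref{eq:DF} follows by
iteration.

We also have
$\norm{R^j\xi}_\infty\le\norm{L^j|\xi|}_\infty\le E|\xi|+\norm{L^j-\Pi}\norm\xi$.
Combined with \eqref{eq:DF}, this gives
$\norm{R^{2j}\xi}\le C\theta^j\norm\xi+CE|\xi|$ for some $\theta<1$. The unit
ball of $\boH$ is relatively compact in $L^1$, so the essential spectral radius
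of $R$ is less than $1$ by Hennion's theorem \cite{Hen}.

Thus, if $I-R$ is not invertible, $R\xi=\xi$ for some $\xi\ne0$. Integrating
$|\xi|\le|z|L|\xi|$ shows that $|z|=1$ and $L|\xi|=|\xi|$. So we may assume
$|\xi|=1$. Equality in the triangle inequality then gives
$\xi\circ F=z^\phi e^{ith}\xi$. If $t=0$, this implies $D\xi\le\nu D\xi$, so
$\xi$ is constant and $z^d=1$. If $t\ne0$, extend $\xi$ to $X$ by
$\xi(T^jx)=z^je^{itS_jf(x)}\xi(x)$ for $x\in B$ and $j<\phi(x)$. Then
$\xi\circ T=ze^{itf}\xi$, so $f$ is periodic.
\end{proof}

For $|z|<1$, write
\[
U(z,t)=(I-R(z,t))^{-1}=\sum_{k\ge0}U_k(t)z^k .
\]
Let $\hat T$ be the transfer operator of $T$. Decomposing orbits according to
their successive returns to $B$, as in \cite{Sar,G05}, gives
$U_k(t)\xi=1_B\hat T^k(1_Be^{itS_kf}\xi)$. Hence $U_k(t)$ does not increase the
sup norm, and it vanishes unless $d$ divides $k$.

Let $G\in C_\tau(X)$ and $H\in L^\infty(X)$ be complex valued. Define functions
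on $B$ by $G_0=G_{|B}$ and, for $j\ge1$ and $l\ge0$,
\[
G_j=L\bigl(1_{\phi>j}\,(Ge^{itS_jf})\circ T^{\phi-j}\bigr),\qquad
H_l=1_{\phi>l}\,e^{itS_lf}\,H\circ T^l .
\]
Note that $G_j=\hat T^j(1_{r=j}Ge^{itS_jf})$. Sorting the orbits by the times
$j$ and $n-l$ of their first and last visits to $B$ in $[0,n]$, we obtain
\begin{equation}\label{eq:dec}
\int_{\{r\le n\}}G\,e^{itS_nf}\,H\circ T^n\dd m
=\sum_{j+k+l=n}\int_BH_l\cdot U_k(t)G_j\dd m .
\end{equation}
By \eqref{eq:L} and \eqref{eq:S},
\begin{equation}\label{eq:GH}
\begin{gathered}
\norm{H_l}_{L^1(m)}\le w_l\norm H_\infty,\qquad
\norm{G_j}_\infty\le Cw_j\norm G_\infty,\\
\norm{G_j}\le Cw_j(1+j)^\eta\norm G_\tau .
\end{gathered}
\end{equation}

\subsection{Result for the induced map}

We recall some standard perturbation theory. For a small operator $V$ on
$\boH$, $L+V$ has a simple eigenvalue $\lambda=1+E(V1)+\Lambda(V)$ close to $1$,
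with eigenprojection $\Pi(V)$. When $\lambda\ne1$,
\begin{equation}\label{eq:res}
(I-L-V)^{-1}=\frac{\Pi(V)}{1-\lambda}+Q(V).
\end{equation}
The maps $\Lambda$, $\Pi(\cdot)$ and $Q$ are analytic near $0$, with
$\Pi(0)=\Pi$ and $Q(0)=Q_0:=\sum_{k\ge0}(L^k-\Pi)$. Moreover
$\Lambda(V)=E(VQ_0V1)+O(\norm V^3)$, and consequently
\begin{equation}\label{eq:Lambda}
|\Lambda(V)-\Lambda(V')|\le C(\norm V+\norm{V'})\norm{V-V'} .
\end{equation}
We apply this to $V_{z,t}=R(z,t)-L$, for $(z,t)$ close to $(1,0)$. The
eigenvalue is
\[
\lambda(z,t)=E(z^\phi e^{ith})+\Lambda(V_{z,t}).
\]
Put $b=Q_0Lh=\sum_{k\ge1}L^kh$, which belongs to $\boH$ by \eqref{eq:L}, and
\[
\kappa(t)=m(B)(1-\lambda(1,t)),\qquad
\omega(t)=\sum_im(B_i)\phi_i\min(1,|t|f_i^*+t^2\phi_i).
\]
By dominated convergence, $\omega(t)\to0$ as $t\to0$. The next lemma is a
variant of \cite[Proposition 4.5]{G05} which needs no second moment.

\begin{lem}\label{lem:eig}
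We have
\begin{equation}\label{eq:eig}
\lambda(1,t)=E(e^{ith})-t^2E(hb)+O(t^2\omega(t)+|t|^3).
\end{equation}
If $h\in L^2$, then $\sigma^2=m(B)E(h^2+2hb)\ge0$, and $\sigma=0$ implies that
$f$ is a coboundary.
\end{lem}
\begin{proof}
Let $e_t=e^{ith}-1-ith$. The derivative of $x\mapsto e^{ix}-1-ix$ is bounded by
$\min(2,|x|)$. Since $|h|\le f_i^*$ on $B_i$ and $\norm h_{(i)}\le C\phi_i$, we
get $\norm{e_t}_{(i)}\le C|t|\phi_i\min(1,|t|f_i^*)$. Hence
$\norm{Le_t}+E|e_t|\le C|t|\omega(t)$. For $V=V_{1,t}$, this gives
\[
E(VQ_0V1)=E\bigl((ith+e_t)(itb+Q_0Le_t)\bigr)=-t^2E(hb)+O(t^2\omega(t)),
\]
and \eqref{eq:eig} follows.

If $h\in L^2$, the formula for $\sigma^2$ comes from $b=\sum_{k\ge1}L^kh$. The
function $h'=h+b-b\circ F$ satisfies $Lh'=0$, so it is orthogonal to $b\circ F$.
Therefore $E(h'^2)=E(h^2+2hb)$. If this vanishes, then $f=\Gamma\circ T-\Gamma$,
where $\Gamma(T^jx)=b(x)+S_jf(x)$ for $x\in B$ and $j<\phi(x)$.
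\end{proof}

\emph{From now on, we assume either {\rm(G)} with $\sigma>0$, or {\rm(S)}.} In
case (S), it is classical (\cite{IL,BGT}) that $a_n$ is regularly varying of
index $1/p$, that $a_n/\sqrt n\to\infty$, and that
$nm(B)(1-Ee^{ith/a_n})\to\psi(t)$ locally uniformly. So in both cases
\eqref{eq:eig} gives
\begin{equation}\label{eq:psi}
n\kappa(t/a_n)\to\psi(t)\quad\text{locally uniformly.}
\end{equation}

Let $k(t)$ be the least $k$ with $a_k|t|\ge1$. As $t\to0^\pm$, we have
$a_{k(t)}|t|\to1$, whence $k(t)\kappa(t)\to\psi(\pm1)$. These limits have
positive real part. Therefore $|\kappa|$ is regularly varying of index $p$ at
$0$ and, for some small $t_0\in(0,1)$,
\begin{equation}\label{eq:sector}
ct^2\le|\kappa(t)|\le C\real\kappa(t)\qquad(|t|\le t_0).
\end{equation}
We will decrease $t_0$ finitely many times. Put $\kappa^*(t)=|\kappa(t)|$ for
$|t|\le t_0$, and $\kappa^*(t)=1$ otherwise. Fix $q\in(1,p)$. Potter's bounds
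(\cite[Theorem 1.5.6]{BGT}) and the inequality $a_n^q\le Cn$ give
\begin{equation}\label{eq:potter}
\frac1{1+n\kappa^*(t/a_n)}\le\frac C{1+|t|^q}\qquad(n\ge1,\ |t|\le Ka_n).
\end{equation}

\begin{lem}\label{lem:U}
As $(z,t)\to(1,0)$ with $|z|\le1$,
\begin{equation}\label{eq:two}
m(B)(1-\lambda(z,t))=1-z+\kappa(t)+o(|1-z|+|\kappa(t)|),
\end{equation}
and $|1-\lambda(z,t)|\ge c(|1-z|+|\kappa(t)|)$. Set
$\rho=\rho(z,t)=|1-z^d|+\kappa^*(t)$. Then
\[
\norm{U(z,t)}\le C/\rho\qquad(|z|<1,\ |t|\le t_0).
\]
If $f$ is aperiodic, this bound holds for $|t|\le K$, for any $K$.
\end{lem}
\begin{proof}
We have
\[
\lambda(1,t)-\lambda(z,t)=E\bigl((1-z^\phi)e^{ith}\bigr)
+\Lambda(V_{1,t})-\Lambda(V_{z,t}).
\]
The first term is $(1-z)(E\phi+o(1))$ by dominated convergence. Moreover,
\[
\norm{V_{1,t}-V_{z,t}}\le C\sum_i\mu(B_i)|1-z^{\phi_i}|(1+|t|\phi_i)
\le C|1-z|+o(|t|).
\]
By \eqref{eq:lip} and \eqref{eq:Lambda}, the remaining terms contribute
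$o(|1-z|+t^2)$. With \eqref{eq:sector}, this proves \eqref{eq:two}.

As $\real(1-z)\ge0$, the number $|1-z+\kappa|$ is at least $c|\kappa|$. It is
also at least $|1-z|-|\kappa|$. This gives the lower bound on $|1-\lambda|$. By
\eqref{eq:res}, the bound on $U$ holds near $(1,0)$, hence near $(z_0,0)$ for
every $z_0$ with $z_0^d=1$. Elsewhere it follows from Lemma \ref{lem:R} by
compactness, after decreasing $t_0$.
\end{proof}

\section{The key estimates}\label{sec:key}

Let $M(z,t)=z\partial_zR(z,t)$, that is, $M\xi=L(\phi z^\phi e^{ith}\xi)$. Then
$z\partial_zU=UMU$. For $k\ge1$, Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
kU_k(t)=\frac1{2\pi}\int_{-\pi}^\pi z^{-k}(UMU)(z,t)\dd\theta,
\qquad z=e^{-1/k-i\theta}.
\end{equation}
On this circle, $|z^{-k}|=e$ and
$|1-z^d|\ge c\bigl(1/k+\operatorname{dist}(\theta,\frac{2\pi}d\Z)\bigr)$.
Therefore
\begin{equation}\label{eq:int}
\int_{-\pi}^\pi\frac{\dd\theta}{\rho^2}\le\frac{Ck}{1+k\kappa^*(t)},\qquad
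\int_{-\pi}^\pi\frac{\dd\theta}\rho\le C\log(k+2).
\end{equation}

\subsection{Arbitrary tails}

In general, $\norm M$ need not stay bounded as $|z|\to1$. We use instead the
norms
\[
\norm\xi_N=\norm\xi_\infty+D\xi/N\qquad(N\ge2),
\]
and the associated operator norms.

\begin{prop}\label{prop:key1}
Let $f$ be aperiodic.
\begin{enumerate}
\item For $N\ge2$, $0\le k\le N$ and $|t|\le K$,
\[
\norm{U_k(t)}_N\le C\left(\frac1{1+k\kappa^*(t)}+\frac{\log^2N}{k+1}\right).
\]
\item Let $k\to\infty$ along multiples of $d$. If $t_k\to0$ and
$k\kappa(t_k)\to\kappa_0$, then for every $\xi\in\boH$,
\[
U_k(t_k)\xi\to d\,m(B)\,e^{-\kappa_0}E\xi\quad\text{uniformly on }B.
\]
\end{enumerate}
\end{prop}
\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$ and $|z|=e^{-1/k}$. Let $j_0$ be the
least integer with $\nu^{j_0}\le1/N$. By \eqref{eq:DF}, $\norm{R^j}_N\le C$ for
all $j$, and $\norm{R^{j_0}\xi}\le C\norm\xi_N$. Writing
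$U=\sum_{j<j_0}R^j+UR^{j_0}$ and using Lemma \ref{lem:U}, we get
\begin{equation}\label{eq:UN}
\norm U_N\le C(\log N+1/\rho).
\end{equation}
Next, $\norm{M\xi}_\infty\le C\norm\xi_\infty$. Since $\phi_i|z|^{\phi_i}\le k$,
we also have
\begin{equation}\label{eq:MN}
\begin{split}
D(M\xi)&\le C\sum_i\mu(B_i)\phi_i|z|^{\phi_i}
\bigl(D\xi+(1+|t|\phi_i)\norm\xi_\infty\bigr)\\
&\le C\bigl(D\xi+(1+k|t|)\norm\xi_\infty\bigr).
\end{split}
\end{equation}
Hence $\norm M_N\le C$. The first assertion now follows from \eqref{eq:cauchy},
\eqref{eq:int} and \eqref{eq:UN}.

For the second, take $N=k$ and $t=t_k$. The integrand in \eqref{eq:cauchy} has
period $2\pi/d$. With $\zeta=1+iy$ and $z=e^{-\zeta/k}$, we obtain
\[
U_k(t_k)\xi=\frac d{2\pi}\int_{|y|\le\pi k/d}e^\zeta\,\frac Uk\,M\,\frac Uk\,\xi\dd y .
\]
On this range, \eqref{eq:UN} gives $\norm{U/k}_k\le C(1+|y|)^{-3/4}$. So the
integrand is dominated by $C(1+|y|)^{-3/2}$.

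Fix $y$ and put $c_y=m(B)/(\zeta+\kappa_0)$. By \eqref{eq:res} and
\eqref{eq:two}, $U/k\to c_y\Pi$ in the operator norm of $\boH$. Moreover
$\norm{M1-L\phi}_k\to0$. Indeed, the sup norm tends to $0$ by \eqref{eq:L} and
dominated convergence, while $D(M1)=o(k)$ by \eqref{eq:MN}, and $L\phi\in\boH$.
As $U/k$ and $M$ are bounded for $\norm\cdot_k$, it follows that, in the sup
norm,
\[
\frac Uk\,M\,\frac Uk\,\xi=c_y(E\xi)\,\frac Uk\,L\phi+o(1)
\to c_y^2\,E\xi\,E\phi=\frac{m(B)E\xi}{(\zeta+\kappa_0)^2}.
\]
Finally, $\real\kappa_0\ge0$, so
$\frac1{2\pi}\int_\R e^\zeta(\zeta+\kappa_0)^{-2}\dd y=e^{-\kappa_0}$ by Laplace
inversion.
\end{proof}

\subsection{Polynomial tails}

In this paragraph we make the assumptions of Theorem \ref{thm:be}, without
\eqref{eq:ibr}, and we take $\eta=\delta/4$. Here $|\kappa(t)|$ and
$\real\kappa(t)$ are of order $t^2$. By (H1),
$E(\phi\min(1,t^2\phi))=O(|t|^\delta)$. With (H2), this gives
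\begin{equation}\label{eq:omega}
\omega(t)=O(|t|^\delta).
\end{equation}
Also $\phi\in L^{1+\eta}$. By \eqref{eq:L} and \eqref{eq:S}, it follows that
\begin{equation}\label{eq:M}
\norm{M(z,t)}\le C,\qquad\norm{R(z,t)-R(z',t)}\le C|z-z'| .
\end{equation}
Set
\[
\epsilon_k(t)=\frac{|t|^\delta}{1+kt^2}+\frac{\log(k+2)}{k+1}.
\]

\begin{prop}\label{prop:key2}
For $k\ge0$ and $|t|\le t_0$, we have
$\norm{U_k(t)-e^{-k\kappa(t)}U_k(0)}\le C\epsilon_k(t)$.
\end{prop}
\begin{proof}
Let $k\ge1$. Write $\kappa=\kappa(t)$, $\tilde z=ze^{-\kappa}$,
$\tilde U=U(\tilde z,0)$ and $\tilde M=M(\tilde z,0)$. Then
$ke^{-k\kappa}U_k(0)$ is given by the integral \eqref{eq:cauchy} with
$\tilde U\tilde M\tilde U$ in place of $UMU$. By \eqref{eq:int}, it suffices to
prove that
\begin{equation}\label{eq:goal}
\norm{UMU-\tilde U\tilde M\tilde U}\le C|t|^\delta/\rho^2+C/\rho\qquad(|z|<1).
\end{equation}
We have $|1-\tilde z^d|\ge1-|e^{-d\kappa}|\ge c|\kappa|$ and
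$|1-\tilde z^d|\ge|1-z^d|-C|\kappa|$. So $|1-\tilde z^d|\ge c\rho$ and
$\norm{\tilde U}\le C/\rho$. Outside a fixed neighborhood of the $d$-th roots of
unity, $\rho\ge c$ and all the operators are bounded, so \eqref{eq:goal} is
trivial. By rotation, we may therefore assume that $z$ is close to $1$. Then
$\rho$ is of order $|1-z|+t^2$.

We first show that $\Theta(z)=\lambda(z,t)-\lambda(\tilde z,0)$ satisfies
\begin{equation}\label{eq:Theta}
|\Theta(z)|\le C|t|^\delta\rho .
\end{equation}
By the definition of $\kappa$, $\lambda(1,t)=1-\kappa E\phi$. Since
$|e^{-x}-1+x|\le C|x|\min(1,|x|)$ for $\real x\ge0$, we get
\[
\Theta(1)=E(1-\kappa\phi-e^{-\kappa\phi})-\Lambda(V_{e^{-\kappa},0})
=O(t^2\omega(t)+t^4).
\]
Next,
\begin{multline*}
\Theta(z)-\Theta(1)=E\bigl((z^\phi-1)(e^{ith}-e^{-\kappa\phi})\bigr)\\
+\bigl[\Lambda(V_{z,t})-\Lambda(V_{1,t})-\Lambda(V_{\tilde z,0})
+\Lambda(V_{e^{-\kappa},0})\bigr].
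\end{multline*}
The first term is $O(|1-z|\omega(t))$, because
\begin{equation}\label{eq:phiomega}
E\bigl(\phi\,|e^{ith}-e^{-\kappa\phi}|\bigr)\le C\omega(t).
\end{equation}
We claim that the bracket is $O(|t||1-z|)$. If $|1-z|\le|t|$, the four
operators in it have norm $O(|t|)$. We pair the first with the second and the
third with the fourth, and use \eqref{eq:Lambda} and \eqref{eq:M}. If
$|1-z|\ge|t|$, they have norm $O(|1-z|)$. We pair the first with the third and
the second with the fourth, and use \eqref{eq:Lambda} and \eqref{eq:lip}. This
proves the claim, and \eqref{eq:Theta} follows from \eqref{eq:omega}.

By \eqref{eq:lip}, $\norm{V_{z,t}-V_{\tilde z,0}}\le C|t|$. The maps $\Pi(\cdot)$
and $Q$ are Lipschitz, so \eqref{eq:res}, Lemma \ref{lem:U} and \eqref{eq:Theta}
give
\[
\norm{U-\tilde U}\le C\bigl(|t|/\rho+|\Theta(z)|/\rho^2+|t|\bigr)
\le C|t|^\delta/\rho .
\]
Likewise $\norm{\Pi(V_{\tilde z,0})-\Pi}\le C|1-\tilde z|$, whence
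$\tilde U=\Pi/(1-\lambda(\tilde z,0))+O(1)$. By \eqref{eq:phiomega},
$\norm{\Pi(M-\tilde M)}\le C|t|^\delta$. With \eqref{eq:M}, this gives
\[
\norm{\tilde U(M-\tilde M)}\le C|t|^\delta/\rho+C .
\]
Now \eqref{eq:goal} follows from the identity
\[
UMU-\tilde U\tilde M\tilde U=(U-\tilde U)MU+\tilde U(M-\tilde M)U
+\tilde U\tilde M(U-\tilde U).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:key}
For $n\ge1$ and $|t|\le t_0$,
\[
\left|\int_{\{r\le n\}}e^{itS_nf}\dd m-m(r\le n)\,e^{-n\kappa(t)}\right|
\le C\epsilon_n(t).
\]
\end{thm}
\begin{proof}
We use \eqref{eq:dec} with $G=H=1$. Let $\tilde G_j$, $\tilde U_k$ and
$\tilde H_l$ be the values of $G_j$, $U_k$ and $H_l$ at $t=0$, multiplied
respectively by $e^{-j\kappa(t)}$, $e^{-k\kappa(t)}$ and $e^{-l\kappa(t)}$. By
\eqref{eq:dec} at $t=0$, the difference to be estimated is the sum over
$j+k+l=n$ of
\begin{equation}\label{eq:three}
\int_B\Bigl(H_l\,(U_k(t)-\tilde U_k)G_j+(H_l-\tilde H_l)\,\tilde U_kG_j
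+\tilde H_l\,\tilde U_k(G_j-\tilde G_j)\Bigr)\dd m .
\end{equation}

By \eqref{eq:GH} and (H1), $\norm{G_j}$ and $\norm{H_j}_{L^1}$ are
$O((1+j)^{-1-\delta/4})$. This bound is preserved by convolution. Since
$(k+1)\epsilon_k(t)$ increases with $k$, Proposition \ref{prop:key2} shows that
the first terms in \eqref{eq:three} contribute at most
\[
C\sum_{k=0}^n\frac{\epsilon_k(t)}{(1+n-k)^{1+\delta/4}}
\le C\epsilon_n(t)\sum_{k=0}^n\frac{n+1}{(k+1)(1+n-k)^{1+\delta/4}}
\le C\epsilon_n(t).
\]

For the other terms, put
\[
\omega_j=\sum_{i:\,\phi_i>j}m(B_i)\min(1,|t|f_i^*+t^2\phi_i).
\]
Then $\omega_j\le w_j$ and $\sum_j\omega_j=\omega(t)$. Any sum of consecutive
values of $f$ in the column over $B_i$ is at most $2f_i^*$ in modulus. Hence
$\norm{H_j-\tilde H_j}_{L^1}\le C\omega_j$ and, by \eqref{eq:L},
$\norm{G_j-\tilde G_j}_\infty\le C\omega_j$. The operator $\tilde U_k$ multiplies
sup norms by at most $e^{-ckt^2}$. So the remaining terms contribute at most
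$C\Sigma$, where
\[
\Sigma=\sum_{j+k+l=n}\omega_j\,w_l\,e^{-ckt^2}.
\]
We always have $\Sigma\le\omega(t)$, which is enough if $nt^2\le1$. If
$nt^2\ge1$, we use that one of $j,k,l$ is at least $n/3$. This gives
\[
\Sigma\le\omega(t)e^{-cnt^2/3}+2w_{\lfloor n/3\rfloor}\sum_{k\ge0}e^{-ckt^2}
\le C\,\frac{|t|^\delta+n^{-\delta/2}}{nt^2}\le C\epsilon_n(t).\qedhere
\]
\end{proof}

\section{Proof of the local limit theorem}\label{sec:llt}

\begin{proof}[Proof of Theorem \ref{thm:llt}]
Take $\eta=1$ and fix $K>0$. Set $\mathcal I=\int G\dd m\int H\dd m$ and
\[
\Phi_n(t)=\int_{\{r\le n\}}G\cdot H\circ T^n\,e^{it(S_nf-u-v\circ T^n)}\dd m .
\]
The main step is to prove that
\begin{equation}\label{eq:L1}
\int_{|t|\le Ka_n}\bigl|\Phi_n(t/a_n)-\mathcal Ie^{-\psi(t)}\bigr|\dd t\to0 .
\end{equation}
We may let $n$ tend to infinity in a fixed residue class modulo $d$.

Apply \eqref{eq:dec} to $Ge^{-itu}$ and $He^{-itv}$, whose norms are bounded for
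$|t|\le K$. This writes $\Phi_n(t)=\sum_{j+k+l=n}\Phi_{j,k,l}(t)$. By
\eqref{eq:GH}, $\norm{G_j}_n\le Cw_j$ for $j\le n$. Proposition \ref{prop:key1}
with $N=n$ gives
\begin{equation}\label{eq:term}
|\Phi_{j,k,l}(t)|\le Cw_jw_l\left(\frac1{1+k\kappa^*(t)}+\frac{\log^2n}{k+1}\right).
\end{equation}
By \eqref{eq:potter}, with the convention $a_0=1$, we deduce
\[
\int_{-K}^K|\Phi_{j,k,l}(t)|\dd t
\le Cw_jw_l\left(\frac1{a_k}+\frac{\log^2n}{k+1}\right).
\]

Consider first the terms with $k<n/2$. For each such $k$, we have
$\sum_{j+l=n-k}w_jw_l\le2w_{\lfloor n/4\rfloor}$. This is $o(1/n)$, because $w$
is nonincreasing and summable. As $a_n$ is regularly varying of index $1/p<1$,
\[
\sum_{k\le n}\left(\frac1{a_k}+\frac{\log^2n}{k+1}\right)\le C\,\frac n{a_n}.
\]
So the sum of these terms is $o(1/a_n)$ in $L^1([-K,K])$, and it does not
contribute to \eqref{eq:L1}.

Now let $k\ge n/2$. Since $a_n^q\log^2n\le Cn$, \eqref{eq:potter} and
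\eqref{eq:term} give
\begin{equation}\label{eq:dom}
|\Phi_{j,k,l}(t/a_n)|\le\frac{Cw_jw_l}{1+|t|^q}\qquad(|t|\le Ka_n).
\end{equation}
The right side is summable in $(j,l)$ and integrable in $t$. Fix $t$, $j$ and
$l$. The term vanishes unless $j+l\equiv n$ modulo $d$, so assume this
congruence. As the parameter $t/a_n$ tends to $0$, the function $G_j$ converges
uniformly to its value at $0$, and $H_l$ converges in $L^1$. The operators $U_k$
do not increase the sup norm, and $k\kappa(t/a_n)\to\psi(t)$ by \eqref{eq:psi}.
Hence the second part of Proposition \ref{prop:key1} gives
\[
\Phi_{j,n-j-l,l}(t/a_n)\to d\,e^{-\psi(t)}\int_{\{r=j\}}G\dd m\int_{X_l}H\dd m,
\]
where $X_l=\bigcup_iB_{i,l}$ is the $l$-th floor of the tower.

If $d=1$, these limits add up to $\mathcal Ie^{-\psi(t)}$. If $d>1$, then $H=1$.
Since every $\phi_i$ is a multiple of $d$, the sum of $m(X_l)$ over any residue
class of $l$ modulo $d$ is $1/d$. So the limits again add up to
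$\mathcal Ie^{-\psi(t)}$. By \eqref{eq:dom} and dominated convergence,
\eqref{eq:L1} follows.

We conclude as in \cite{Bre}. Let $\chi$ be a continuous integrable function
whose Fourier transform $\hat\chi$ is supported in $[-K,K]$. By Fourier
inversion and \eqref{eq:L1},
\begin{multline*}
a_n\int_{\{r\le n\}}G\cdot H\circ T^n\,\chi(S_nf-y-u-v\circ T^n)\dd m\\
=\frac1{2\pi}\int\hat\chi(t/a_n)\,e^{-ity/a_n}\,\Phi_n(t/a_n)\dd t
=\mathcal I\varrho(y/a_n)\int_\R\chi+o(1),
\end{multline*}
uniformly in $y$. For every $\epsilon>0$ there are two such functions, for $K$
large enough, with $\chi_-\le1_J\le\chi_+$ and $\int(\chi_+-\chi_-)\le\epsilon$
(for instance Selberg's functions, see \cite{Vaa}). Since $G,H\ge0$ and $\varrho$
is bounded, this proves the first statement of the theorem. The criterion for
\eqref{eq:usual} is the case $G=H=1$.
\end{proof}

\section{Proof of the central limit theorem with speed}\label{sec:be}

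\begin{proof}[Proof of Theorem \ref{thm:be}]
With Theorem \ref{thm:key} in hand, we can follow the lines of Ibragimov's
argument for independent variables (\cite[Section 3.4]{IL}). Put
\[
\Xi(t)=E\Bigl(e^{ith}-1-ith+\frac{t^2h^2}2\Bigr),\qquad
\Omega(z)=E\bigl(h^2\min(1,h^2/z^2)\bigr).
\]
By Lemma \ref{lem:eig} and \eqref{eq:omega},
\begin{equation}\label{eq:kappa}
\kappa(t)=\frac{\sigma^2t^2}2-m(B)\,\Xi(t)+O(|t|^{2+\delta}).
\end{equation}
Taylor's formula shows that, for $1\le|t|z\le2$,
\begin{equation}\label{eq:Xi}
\Xi(t)=-\frac{it^3}6E\bigl(h^31_{|h|\le z}\bigr)+O(t^2\Omega(z)).
\end{equation}
Recall also that $m(r>n)=O(n^{-\delta/2})$, by \eqref{eq:r} and (H1).

\medskip
\emph{Sufficiency.} Assume \eqref{eq:ibr}. A dyadic decomposition gives
$\Omega(z)=O(z^{-\delta})$ and, if $\delta<1$,
$E(|h|^31_{|h|\le z})=O(z^{1-\delta})$. So in all cases
$\Xi(t)=O(|t|^{2+\delta})$. By \eqref{eq:kappa}, for $|t|\le t_0$,
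\[
\bigl|e^{-n\kappa(t)}-e^{-n\sigma^2t^2/2}\bigr|\le Cn|t|^{2+\delta}e^{-cnt^2}.
\]
Let $\Psi_n$ be the characteristic function of $S_nf$ for the measure $m$
conditioned on $\{r\le n\}$. This conditioning changes the distribution function
by at most $m(r>n)$. Esseen's smoothing inequality (\cite[Section XVI.3]{Fel})
therefore gives
\[
\Delta_n\le m(r>n)+\frac C{\sqrt n}
+C\int_{-t_0}^{t_0}\bigl|\Psi_n(t)-e^{-n\sigma^2t^2/2}\bigr|\frac{\dd t}{|t|}.
\]
Since $|S_nf|\le n\norm f_\infty$, the range $|t|\le n^{-2}$ contributes
$O(1/n)$. By Theorem \ref{thm:key} and $m(r\le n)\ge m(B)$, the rest of the
integral is at most
\[
C\int_{n^{-2}}^{t_0}\left(\frac{t^\delta}{1+nt^2}+\frac{\log(n+2)}n
+nt^{2+\delta}e^{-cnt^2}\right)\frac{\dd t}t=O(n^{-\delta/2}).
\]

\medskip
\emph{Necessity.} Assume that $\Delta_n=O(n^{-\delta/2})$. Let $\chi\ge0$ be a
smooth nonzero function supported in $[1,2]$. The function
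$x\mapsto\int\chi(y)e^{\sigma^2y^2/2}e^{iyx}\dd y$ is in the Schwartz class, so
it has bounded variation. Its integrals for the law of $S_nf/\sqrt n$ and for
$\boN(0,\sigma^2)$ thus differ by $O(\Delta_n)$. That is,
\[
\int\chi(y)\Bigl(e^{\sigma^2y^2/2}\int_Xe^{iyS_nf/\sqrt n}\dd m-1\Bigr)\dd y
=O(n^{-\delta/2}).
\]
By Theorem \ref{thm:key}, the inner integral is
$e^{-n\kappa(y/\sqrt n)}+O(n^{-\delta/2})$, uniformly for $y\in[1,2]$. Put
$Y_n(y)=m(B)\,n\,\Xi(y/\sqrt n)$. Then
\[
|Y_n(y)|\le CE\bigl(h^2\min(1,|h|/\sqrt n)\bigr)\to0 .
\]
Using \eqref{eq:kappa} and expanding the exponential, we obtain
\begin{equation}\label{eq:lin}
\int\chi(y)Y_n(y)\dd y=O\Bigl(n^{-\delta/2}+\sup_{[1,2]}|Y_n|^2\Bigr).
\end{equation}

Since $\cos x-1+x^2/2\ge c\min(x^2,x^4)$, we have
$\real Y_n\ge c\,\Omega(\sqrt n)$ on $[1,2]$. On the other hand, split the bound
on $|Y_n|$ at $|h|=A$ and use the Cauchy--Schwarz inequality on $\{|h|>A\}$. This
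gives
\begin{equation}\label{eq:Y}
\sup_{[1,2]}|Y_n|^2\le CA^2/n+CE\bigl(h^21_{|h|>A}\bigr)\,\Omega(\sqrt n),
\end{equation}
with $C$ independent of $A$. Take real parts in \eqref{eq:lin}, and choose $A$ so
large that the last term of \eqref{eq:Y} is absorbed by the left side. We get
$\Omega(\sqrt n)=O(n^{-\delta/2})$. As $E(h^21_{|h|>z})\le\Omega(z)$ and $\Omega$
is nonincreasing, this is the first condition in \eqref{eq:ibr}.

Finally, let $\delta=1$. By \eqref{eq:Y}, the right side of \eqref{eq:lin} is now
$O(n^{-1/2})$. By \eqref{eq:Xi},
\[
Y_n(y)=-\frac{i\,m(B)\,y^3}{6\sqrt n}\,E\bigl(h^31_{|h|\le\sqrt n}\bigr)+O(n^{-1/2}).
\]
Hence $E(h^31_{|h|\le\sqrt n})=O(1)$. For $\sqrt n\le z\le\sqrt{n+1}$, replacing
$\sqrt n$ by $z$ changes this quantity by at most
$\sqrt{n+1}\,\Omega(\sqrt n)=O(1)$. This gives the second condition in
\eqref{eq:ibr}.
\end{proof}

\end{document}
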